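\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Optimal ranges for binary additive problems]{Optimal ranges for binary additive problems involving Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha_1,\alpha_2>1$. We prove that the number of solutions of $N=\fl{n_1^{\alpha_1}}+\fl{n_2^{\alpha_2}}$ satisfies the expected asymptotic formula for almost all $N$ if and only if $1/\alpha_1+1/\alpha_2>1$, and that the error term then has square-root size in mean square.
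Moreover, in the whole range $1<\alpha<2$, almost all $N$ have the form $\fl{p^\alpha}+\fl{m^\alpha}$, where $p$ is a prime and $m$ is a product of two primes. If $\alpha<3/2$, one can take $m$ to be a prime.
Finally, for every rational $\alpha\in(2,3)$, we show that the sequence $(\fl{n^\alpha})$ contains infinitely many solutions of $x+y=z$ and infinitely many three-term arithmetic progressions. Our lower bound for the latter disproves a conjecture of Yoshida.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a non-integral $\alpha>1$, the elements of $\PS(\alpha)=\{\fl{n^\alpha}:n\in\mathbb{N}\}$ are called \textit{Piatetski-Shapiro numbers}. Here $\mathbb{N}=\{1,2,\ldots\}$, and $\fl{x}$ is the integer part of $x$.
Waring's problem for these numbers goes back to Segal. The expected number of solutions of $N=\fl{n_1^\alpha}+\cdots+\fl{n_s^\alpha}$ is
\begin{equation}
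	(1+o(1))\frac{\Gamma(1+1/\alpha)^s}{\Gamma(s/\alpha)}N^{s/\alpha-1}\quad(N\to\infty),\label{eqWaring}
\end{equation}
and this is a theorem when $s$ is large in terms of $\alpha$ \cite{Deshouillers1,Arkhipov,Bhargava}.

For $s=2$, the natural range is $1<\alpha<2$, because $\PS(\alpha)+\PS(\alpha)$ has density zero when $\alpha>2$.
Every large $N$ is known to have a representation if $\alpha<3/2$. This is due to Konyagin \cite{Konyagin}, after Deshouillers \cite{Deshouillers2} had treated $\alpha<4/3$.
To discuss the number of representations, put
\begin{align*}
	\cR_{\alpha_1,\alpha_2}(N)&=\#\{(n_1,n_2)\in\mathbb{N}^2:\fl{n_1^{\alpha_1}}+\fl{n_2^{\alpha_2}}=N\},\\
	\cM_{\alpha_1,\alpha_2}(N)&=\frac{\Gamma(1+1/\alpha_1)\Gamma(1+1/\alpha_2)}{\Gamma(1/\alpha_1+1/\alpha_2)}N^{1/\alpha_1+1/\alpha_2-1}.
\end{align*}
We drop the subscripts when no confusion can arise.
Yoshida \cite{Yoshida} proved that $\cR(N)\sim\cM(N)$ if $1/\alpha_1+1/\alpha_2>5/3$. For equal exponents, this condition reads $\alpha<6/5$.

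In this paper, we reach the full natural range for \textit{almost all} $N$, that is, outside a set of density zero. We do so also when one variable is a prime and the other has exactly two prime factors. We then study three-variable equations in $\PS(\alpha)$ for $\alpha>2$.
Whether two summands suffice for \textit{all} large $N$ when $3/2\le\alpha<2$ is not settled here.
Theorems~\ref{main1} and \ref{main2} are proved in Section~\ref{proof}, and Theorem~\ref{main3} in Section~\ref{beyond}.

\subsection{Asymptotic results}

Our first theorem gives square-root cancellation on average. Integral exponents are allowed in it.

\begin{theorem}\label{main1}
	Let $\alpha_1,\alpha_2>1$, $1/\alpha_1+1/\alpha_2>1$, and $\epsilon>0$. Then, for $x\ge2$,
	\[
	\sum_{1\le N\le x}|\cR_{\alpha_1,\alpha_2}(N)-\cM_{\alpha_1,\alpha_2}(N)|^2\ll_{\alpha_1,\alpha_2,\epsilon}x^{1/\alpha_1+1/\alpha_2+\epsilon}.
	\]
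	If $\alpha_1=\alpha_2$, the exponent $1/\alpha_1+1/\alpha_2$ cannot be lowered.
\end{theorem}

Chebyshev's inequality on dyadic intervals yields the next statement.

\begin{corollary}\label{cor1}
	Under the assumptions of Theorem~$\ref{main1}$, we have $|\cR(N)/\cM(N)-1|\le1/\log N$ for all but $O(x^{2-1/\alpha_1-1/\alpha_2+\epsilon})$ integers $2\le N\le x$.
\end{corollary}

The range of exponents is best possible. Indeed, if $1/\alpha_1+1/\alpha_2\le1$, then $\cM(N)$ tends to a limit in $[0,1)$, so the integer $\cR(N)$ is not asymptotic to it along any sequence.
With four summands, there are no large exceptions.

\begin{corollary}\label{cor2}
	For every $\alpha\in(1,2)$, the asymptotic formula \eqref{eqWaring} holds with $s=4$.
\end{corollary}

\begin{proof}[Proof of Corollary~$\ref{cor2}$ assuming Theorem~$\ref{main1}$]
	Take $\alpha_1=\alpha_2=\alpha$. The number of solutions is $\sum_{0<n<N}\cR(n)\cR(N-n)$.
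	We have $\sum_{n<N}\cM(n)^2\asymp N^{4/\alpha-1}$ and $2/\alpha<4/\alpha-1$. Hence, by the Cauchy--Schwarz inequality, replacing $\cR$ with $\cM$ costs $o(N^{4/\alpha-1})$. What remains is a Riemann sum for a beta integral, which gives \eqref{eqWaring}.
\end{proof}

\subsection{Non-asymptotic results}

The range $1<\alpha<2$ persists under strong multiplicative restrictions on both variables.

\begin{theorem}\label{main2}
	Let $\alpha_1,\alpha_2\in(1,2)$. There exists $\delta>0$ such that all but $O(x^{1-\delta})$ positive integers $N\le x$ can be written as
	\begin{equation}
		N=\fl{p^{\alpha_1}}+\fl{m^{\alpha_2}},\label{eqprime}
	\end{equation}
	where $p$ is a prime and $m$ is a product of exactly two primes.
	If $\alpha_2<3/2$, the same statement holds with $m$ a prime.
\end{theorem}

\begin{corollary}\label{cor3}
	Let $\alpha\in(1,2)$. Every sufficiently large integer has the form
	$\fl{p_1^\alpha}+\fl{p_2^\alpha}+\fl{p_3^\alpha}+\fl{m^\alpha}$,
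	where $p_1,p_2,p_3$ are primes and $m$ is a product of exactly two primes.
	If $\alpha<3/2$, the same statement holds with $m$ a prime.
\end{corollary}

\begin{proof}[Proof of Corollary~$\ref{cor3}$ assuming Theorem~$\ref{main2}$]
	For a large integer $N$, define $P$ by $(2P)^\alpha=N/4$. Let $r(n)$ count the pairs of primes $p_2,p_3\in(P,2P]$ with $\fl{p_2^\alpha}+\fl{p_3^\alpha}=n$.
	Then $\sum r(n)\gg P^2(\log P)^{-2}$, and Lemma~\ref{RS} below gives $\sum r(n)^2\ll P^{4+\epsilon}/N$.
	Thus, $r(n)>0$ for $\gg N^{1-2\epsilon}$ integers $n\le N/2$. If $2\epsilon<\delta$, then $N-n$ has the form \eqref{eqprime} for one of them.
\end{proof}

We now turn to exponents above $2$. Following \cite{Yoshida}, put
\begin{align*}
	\cN_\alpha^{(3)}(x)&=\#\{(l,m,n)\in\mathbb{N}^3:n\le x,\ \fl{l^\alpha}+\fl{m^\alpha}=\fl{n^\alpha}\},\\
	\cN_\alpha^{\AP}(x)&=\#\{(l,m,n)\in\mathbb{N}^3:l<m<n\le x,\ \fl{l^\alpha}+\fl{n^\alpha}=2\fl{m^\alpha}\}.
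\end{align*}
Saito \cite{Saito} proved that $\cN_\alpha^{(3)}(x)$ is bounded for Lebesgue-a.e.\ $\alpha>3$, and conjectured that it is unbounded for a.e.\ $\alpha<3$. We do not prove this conjecture, but we reach the same threshold for all rational exponents.

\begin{theorem}\label{main3}
	Let $\alpha\in(2,3)$. The following hold as $x\to\infty$.
	\begin{enumerate}
		\item If $\alpha$ is rational, then $\cN_\alpha^{(3)}(x)\gg_\alpha x^{1-\alpha/3}$ and $\cN_\alpha^{\AP}(x)\gg_\alpha x^{1-\alpha/6}$.
		\item If $\alpha<9/4$, then $\cN_\alpha^{\AP}(x)\to\infty$.
		\item If $\alpha<(8+\sqrt{43})/7=2.079\ldots$, then $\cN_\alpha^{(3)}(x)\to\infty$.
	\end{enumerate}
\end{theorem}

Yoshida \cite[Conjecture~4.2]{Yoshida} conjectured that $\cN_\alpha^{\AP}(x)/x^{3-\alpha}$ tends to an explicit finite limit for every $\alpha\in(1,2)\cup(2,3)$. Since $1-\alpha/6>3-\alpha$ when $\alpha>12/5$, this is false, for instance at $\alpha=5/2$.

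\begin{corollary}\label{cor4}
	For every rational $\alpha\in(12/5,3)$, we have $\cN_\alpha^{\AP}(x)/x^{3-\alpha}\to\infty$.
\end{corollary}

\subsection{Related work}

First, consider \eqref{eqprime} for almost all $N$, with $\alpha_1=\alpha_2=\alpha$.
For an unrestricted integer $m$, Balanzario, Garaev, and Zuazua \cite{Balanzario} obtained the range $\alpha<17/11$, and Yu \cite{Yu} extended it to $\alpha<(1+\sqrt5)/2$.
For a prime $m$, Laporta \cite{Laporta} obtained $\alpha<17/16$, and Zhu \cite{Zhu} obtained $\alpha<14/11$, in both cases with an asymptotic formula. Baker \cite{Baker} studied the corresponding Diophantine inequality.
As regards solvability, Theorem~\ref{main2} moves the endpoints of Yu and Zhu to $2$ and $3/2$, respectively.

Next, linear equations in $\PS(\alpha)$ were studied by Glasscock \cite{Glasscock}, who noted that $x+y=z$ has infinitely many solutions when $\alpha<2$.
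Above $2$, Matsusaka and Saito \cite{MS} found an uncountable dense set of exponents for which there are infinitely many three-term progressions. We know of no earlier result for all exponents in an interval above $2$, or for all rational exponents in such an interval.
The device of multiplying an approximate solution by a suitable integer (Lemma~\ref{scale}) appears in their work.

Finally, we comment on the methods.
The basic input is the spacing theorem of Robert and Sargos \cite{RS}. Lemma~\ref{lemD} follows from it by the duality that they use in its proof.
For restricted variables, their theorem gives a fourth moment bound which just fails to be small enough, and this duality is unavailable.
The main new ingredient is Lemma~\ref{lemII}, which saves a power over that bound whenever the variable has a short factor.
Short factors play a comparable role in the work of Matom\"aki and Radziwi\l\l\ \cite{MR}, where they allow a Dirichlet polynomial to be factorized. Our sums do not factorize. Instead, the short factor acts on the frequency by dilations, and averaging over these dilations has a smoothing effect.
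Lemma~\ref{lemP} uses the Hal\'asz--Montgomery method with Huxley's subdivision \cite{Huxley}.

\section{Preliminary lemmas}\label{pre-lem}

We write $e(x)=e^{2\pi ix}$ and $\{x\}=x-\fl{x}$, and $\|x\|$ is the distance from $x$ to $\mathbb{Z}$.
The letter $\epsilon$ denotes an arbitrarily small positive number. Implicit constants may depend on $\epsilon$ and on fixed parameters such as $\alpha,\eta,\sigma,\tau$.
For a finite measure $\lambda$ on $\mathbb{R}$, put $\hat\lambda(\xi)=\int e(\xi t)\,d\lambda(t)$. The same convention applies to integrable functions and to finitely supported sequences on $\mathbb{Z}$.
For such a sequence $f$, define the norm $\|f\|_U$ by
\[
\|f\|_U^4=\int_0^1|\hat f(\theta)|^4\,d\theta=\sum_{a+b=c+d}f(a)f(b)\overline{f(c)f(d)}.
\]
If $|f|\le g$ pointwise, then $\|f\|_U\le\|g\|_U$. Also, Parseval's identity gives
\begin{equation}
	\sum_N|(f*g)(N)|^2\le\|f\|_U^2\|g\|_U^2.\label{eqconv}
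\end{equation}

\begin{lemma}[Robert--Sargos {\cite[Theorem~2]{RS}}]\label{RS}
	Let $\alpha\neq0,1$ be real, $M\ge2$, and $\Delta>0$. The number of quadruples of integers in $(M,2M]$ with
	$|m_1^\alpha+m_2^\alpha-m_3^\alpha-m_4^\alpha|\le\Delta M^\alpha$
	is $O(M^{2+\epsilon}+\Delta M^{4+\epsilon})$.
\end{lemma}

\begin{lemma}\label{moments}
	Let $\alpha>1$, $M\ge1/2$, $T>0$, and $|a_m|\le1$. Then
	\begin{align}
		\int_{-T}^T\max_{y\le2M}\Bigl|\sum_{M<m\le y}a_me\bigl(t(m/M)^\alpha\bigr)\Bigr|^4dt&\ll M^\epsilon(M^4+TM^2),\label{eqL4}\\
		\int_{-T}^T\Bigl|\sum_{M<m\le2M}a_me\bigl(t(m/M)^\alpha\bigr)\Bigr|^2dt&\ll M^2+TM.\label{eqL2}
	\end{align}
\end{lemma}
\begin{proof}
	We may assume that $M\ge2$. Majorize the indicator function of $[-T,T]$ by a Fej\'er kernel whose Fourier transform is $O(T)$ and is supported in $[-1/T,1/T]$.
	On expanding the fourth power, Lemma~\ref{RS} gives \eqref{eqL4} for the complete sum.
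	On expanding the square, only pairs with $|m_1-m_2|\ll M/T$ remain, which gives \eqref{eqL2}.
	To insert the maximum, use Minkowski's inequality and
	\[
	\Bigl|\sum_{M<m\le y}z_m\Bigr|\ll\int_0^1\Bigl|\sum_{M<m\le2M}z_me(\theta m)\Bigr|\min\{M,\|\theta\|^{-1}\}\,d\theta.\qedhere
	\]
\end{proof}

The next two lemmas are standard tools of van der Corput's method.

\begin{lemma}[{\cite[Theorem~2.9]{GK}}]\label{vdC}
	Let $r\ge2$ be an integer, $F>0$, and $\cI\subset(M,2M]$ be an interval. If a smooth real function $f$ satisfies $|f^{(j)}|\asymp FM^{-j}$ on $\cI$ for $1\le j\le r$, then
	\[
	\sum_{n\in\cI}e(f(n))\ll M(FM^{-r})^{1/(2^r-2)}+M/F.
	\]
\end{lemma}

In particular, let $g(y)=\log y$, or let $g(y)=y^\alpha$ with $\alpha>1$ non-integral. For all $0<a<A$, taking $r>A$ shows that there is $\delta>0$ with
\begin{equation}
	\sum_{n\in\cI}e\bigl(tg(n/M)\bigr)\ll M^{1-\delta}\quad\text{if }M^a\ll|t|\ll M^A.\label{eqsave}
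\end{equation}

\begin{lemma}[{\cite[Lemma~4.8]{Titchmarsh} and \cite[Lemma~3.6]{GK}}]\label{Bprocess}
	Let $f$ be a smooth real function on $[M,2M]$ with $f''>0$.
	If $|f'|\le1/2$, then $\sum_{M<n\le2M}e(f(n))=\int_M^{2M}e(f(y))\,dy+O(1)$.
	If $f''\asymp FM^{-2}$ and $f^{(j)}\ll FM^{-j}$ for $j=3,4$, then
	\[
	\sum_{M<n\le2M}e(f(n))=\sum_{f'(M)\le u\le f'(2M)}\frac{e(f(y_u)-uy_u+1/8)}{f''(y_u)^{1/2}}+O\Bigl(\log\Bigl(2+\frac FM\Bigr)+\frac{M}{F^{1/2}}\Bigr),
	\]
	where $u$ runs over integers and $f'(y_u)=u$.
\end{lemma}

The last lemma of this section allows us to ignore integer parts at the cost of a logarithm.

\begin{lemma}\label{sample}
	Let $x\ge2$, $A\ge2$, and $B\ge1$. Let $\mu$ and $\nu$ be finite positive measures on $[0,x]$ such that $\nu(\cI)\le x^{-2}$ for every interval $\cI$ of length $x^{-A}$. Assume that
	\[
	\int_{-\Theta}^\Theta|\hat\mu(\xi)-\hat\nu(\xi)|^4\,d\xi\le\Theta B^4\quad\text{for every }\Theta\ge1.
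	\]
	Then the sequence $d(n)=(\mu-\nu)([n,n+1))$ satisfies $\|d\|_U\ll_AB\log x$.
\end{lemma}
\begin{proof}
	Put $\Delta=x^{-A}$ and $D=\hat\mu-\hat\nu$. For a set $E\subset\mathbb{R}$, consider the function $\max\{0,1-\Delta^{-1}\operatorname{dist}(t,E)\}$.
	Call it $w$ when $E=[0,1]$, and $w_0$ when $E=[-\Delta,0]\cup[1,1+\Delta]$. Then $|1_{[0,1)}-w|\le w_0$.

	Let $v\in\{w,w_0\}$ and $d_v(n)=\int v(t-n)\,d(\mu-\nu)(t)$. We have $\hat v(\xi)\ll\min\{1,|\xi|^{-1},\Delta^{-1}\xi^{-2}\}$, and Poisson summation gives
	\[
	\widehat{d_v}(\theta)=\sum_{h\in\mathbb{Z}}\hat v(-\theta-h)D(\theta+h).
	\]
	For $\Theta=1,2,4,\ldots$, H\"older's inequality and the assumption imply that
	\[
	\sum_{\Theta\le|h|+1<2\Theta}\Bigl(\int_h^{h+1}|D|^4\Bigr)^{1/4}\ll\Theta B.
	\]
	Hence, by Minkowski's inequality,
	$\|d_v\|_U\ll B\sum_\Theta\min\{1,(\Delta\Theta)^{-1}\}\ll B\log x$.
	Finally,
	\[
	|d(n)-d_w(n)|\le\int w_0(t-n)\,d(\mu+\nu)(t)=d_{w_0}(n)+2\int w_0(t-n)\,d\nu(t).
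	\]
	The last integral is $O(x^{-2})$ and vanishes for all but $O(x)$ integers $n$. The monotonicity of $\|\cdot\|_U$ now gives $\|d-d_w\|_U\ll B\log x$.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{proof}

We need three fourth moment estimates: for all integers, for products, and for primes.

\begin{lemma}\label{lemD}
	Let $\alpha>1$, $X\ge1$, and $\Theta>0$. Then
	\[
	\int_{-\Theta}^\Theta\Bigl|\sum_{1\le n\le X}e(\xi n^\alpha)-\int_0^Xe(\xi y^\alpha)\,dy\Bigr|^4d\xi\ll\Theta X^{2+\epsilon}.
	\]
\end{lemma}
\begin{proof}
	Split $(0,X]$ into $O(\log 2X)$ intervals $(M,2M]$ with $M\ge1$ and one interval of length at most $2$. It suffices to treat a single interval $(M,2M]$ and $\xi\ge0$.
	Put $t=\xi M^\alpha$, $f(y)=t(y/M)^\alpha$, and $c=(\alpha2^\alpha)^{-1}$.
	If $t\le cM$, the sum and the integral differ by $O(1)$ by Lemma~\ref{Bprocess}. If $t>cM$, the integral is $O(1)$ by integration by parts.
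	Thus, it remains to show that
	\begin{equation}
		\int_T^{2T}\Bigl|\sum_{M<n\le2M}e(f(n))\Bigr|^4dt\ll TM^{2+\epsilon}\quad(T\ge cM).\label{eqoff}
	\end{equation}
	For $T\ge M^2$, this is contained in \eqref{eqL4}.

	Let $cM\le T<M^2$, $V=T/M$, and $\beta=\alpha/(\alpha-1)$. Apply Lemma~\ref{Bprocess} with $F=T$. The error term is $O(M^{1/2})$, and $u$ runs over a subinterval of $[\alpha V,\alpha2^\alpha V]$.
	The weight $f''(y_u)^{-1/2}$ is monotone in $u$ and is $O(MT^{-1/2})$. Moreover,
	\[
	f(y_u)-uy_u=-t^*(u/V)^\beta,\quad\text{where }t^*=\frac T\beta\Bigl(\frac{T}{\alpha t}\Bigr)^{1/(\alpha-1)}.
	\]
	On $[T,2T]$, we have $t^*\asymp T$ and $|dt^*/dt|\asymp1$.
	Remove the weight by partial summation, take $t^*$ as the variable of integration, and apply \eqref{eqL4} with the exponent $\beta$ on $O(1)$ dyadic intervals. The left-hand side of \eqref{eqoff} is then
	\[
	\ll M^{4+\epsilon}T^{-2}(V^4+TV^2)+TM^2\ll M^\epsilon(T^2+TM^2)\ll TM^{2+\epsilon}.\qedhere
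	\]
\end{proof}

For the integrals in the next two lemmas, \eqref{eqL4} gives only $O(X^\epsilon)$. Note that the coefficients in the first one are arbitrary.

\begin{lemma}\label{lemII}
	Let $\alpha>1$, $0<\eta<1/2$, and $0<\tau<\sigma<2-2\eta$. There exists $\delta>0$ with the following property.
	Let $X\ge2$, $M=X^\eta$, $L=X^{1-\eta}$, $|a_m|\le1$, $|b_l|\le1$, and
	\[
	S(t)=\frac1X\sum_{M<m\le2M}\ \sum_{L<l\le2L}a_mb_l\,e\bigl(t(ml/X)^\alpha\bigr).
	\]
	Then
	\begin{equation}
		\int_{X^\tau}^{X^\sigma}|S(t)|^4\,dt\ll X^{-\delta}.\label{eqkey}
	\end{equation}
\end{lemma}
\begin{proof}
	It suffices to bound the integral over $[T,2T]$ for $X^\tau\le T\le X^\sigma$. Note that $T\le L^2$.

	\textbf{Step 1.}
	Put $B(t)=L^{-1}\sum_lb_le(t(l/L)^\alpha)$. Then $S(t)=M^{-1}\sum_ma_mB(t(m/M)^\alpha)$, and so
	\[
	|S(t)|^2\ll\frac1M\sum_{M<m\le2M}\bigl|B\bigl(t(m/M)^\alpha\bigr)\bigr|^2.
	\]
	Fix a smooth compactly supported function $\chi\ge0$ which equals $1$ on $[0,(1+\alpha)\log2]$, and put $G(u)=\chi(u)|B(T\exp u)|^2$.
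	By the substitution $t=T\exp u$ and Plancherel's theorem,
	\begin{equation}
	\begin{split}
		\int_T^{2T}|S(t)|^4\,dt&\ll T\int_{\mathbb{R}}\Bigl(\frac1M\sum_{M<m\le2M}G\bigl(u+\alpha\log(m/M)\bigr)\Bigr)^2du\\
		&=T\int_{\mathbb{R}}|\hat G(v)|^2|Z(v)|^2\,dv,
	\end{split}\label{eqPl}
	\end{equation}
	where $Z(v)=M^{-1}\sum_{M<m\le2M}e(\alpha v\log(m/M))\ll1$.

	\textbf{Step 2.}
	By \eqref{eqL4}, \eqref{eqL2}, and the trivial bounds $B,B'\ll1$, respectively,
	\begin{equation}
		T\int G^2\ll X^\epsilon,\qquad\int G\ll\frac1T+\frac1L,\qquad\int|G'|^2\ll T^2.\label{eqG}
	\end{equation}

	\textbf{Step 3.}
	Put $\rho=\min\{\tau,2-2\eta-\sigma\}>0$, and split the last integral of \eqref{eqPl} into three ranges.
	By the second bound of \eqref{eqG}, the range $|v|\le X^{\rho/2}$ contributes
	\[
	\ll X^{\rho/2}(T^{-1}+TL^{-2})\ll X^{-\rho/2}.
	\]
	In the range $X^{\rho/2}<|v|\le X^4$, \eqref{eqsave} gives $Z(v)\ll X^{-\delta_0}$ for some $\delta_0=\delta_0(\eta,\rho)>0$. By the first bound of \eqref{eqG}, this range contributes $O(X^{\epsilon-2\delta_0})$.
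	By the third bound, the range $|v|>X^4$ contributes $O(T^3X^{-8})=O(X^{-2})$.
	Taking $\epsilon=\delta_0$ completes the proof.
\end{proof}

\begin{lemma}\label{lemP}
	Let $\alpha\in(1,2)$ and $0<\tau<\sigma<3/2$. Then \eqref{eqkey} holds, with some $\delta>0$, for the sum over primes
	$S(t)=X^{-1}\sum_{X<p\le2X}e(t(p/X)^\alpha)$.
\end{lemma}
\begin{proof}
	Put $T=X^\sigma$.

	\textbf{Step 1.}
	We recall why $S(t)\ll X^{-\delta_0}$ on $[X^\tau,T]$ for some $\delta_0>0$.
	By partial summation and Vaughan's identity \cite[Section~13.4]{IK}, it suffices to save a power of $X$ in the sums
	\[
	\sum_{M<m\le2M}\ \sum_{X/m<l\le X'/m}a_mb_l\,e\bigl(t(ml/X)^\alpha\bigr)\quad(X'\le2X,\ |a_m|,|b_l|\le1),
	\]
	where either $b_l=1$ and $M\le X^{2/3}$, or $X^{1/3}\ll M\ll X^{2/3}$.
	In the first case, apply \eqref{eqsave} to the sum over $l$.
	In the second case, apply the Cauchy--Schwarz inequality in $m$. The pairs $(l_1,l_2)$ with $|l_1-l_2|\le X^{1-\tau/2}/M$ form a proportion $O(X^{-\tau/2}+X^{-1/3})$ of all pairs. For every other pair, the phase is $t'(m/M)^\alpha$ with $X^{\tau/2}\ll|t'|\ll T$, and \eqref{eqsave} applies to the sum over $m$.

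	\textbf{Step 2.}
	For $W\ge1$, let $\Lambda(W)$ be the measure of the set of $t\in[X^\tau,T]$ with $|S(t)|\ge1/W$.
	Take $1$-separated points $t_1,\ldots,t_R$ of this set lying in an interval of length $T_0$. Choose unimodular $z_r$ with $z_rS(t_r)=|S(t_r)|$, sum over $r$, and apply the Cauchy--Schwarz inequality in $p$. Extending the sum to all integers and using Lemma~\ref{vdC} with two derivatives, we obtain
	\[
	\frac{R^2}{W^2}\ll\frac1X\sum_{r,s\le R}\Bigl|\sum_{X<n\le2X}e\bigl((t_r-t_s)(n/X)^\alpha\bigr)\Bigr|\ll R\log X+\frac{R^2T_0^{1/2}}X.
	\]
	If $T_0$ is a small constant multiple of $X^2W^{-4}$, this gives $R\ll W^2\log X$.
	Covering $[0,T]$ by intervals of this length, and using \eqref{eqL2} as an alternative bound, we find that
	\[
	\frac{\Lambda(W)}{W^4}\ll\Bigl(\frac1{W^2}+\min\Bigl\{\frac{TW^2}{X^2},\frac{T}{XW^2}\Bigr\}\Bigr)\log X\le\Bigl(\frac1{W^2}+\frac T{X^{3/2}}\Bigr)\log X.
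	\]
	Sum this over the powers of two $W$ with $X^{\delta_0}\ll W\le2X$. The remaining points have $|S(t)|<1/X$ and contribute $O(TX^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
	For $i=1,2$, put $\gamma_i=1/\alpha_i$, $g_i(t)=\gamma_it^{\gamma_i-1}$, and $\phi_i(n)=(n+1)^{\gamma_i}-n^{\gamma_i}$ for $n\ge0$.
	Let $\mu_i$ be the sum of the unit masses at the points $n^{\alpha_i}\le2x$ with $n\in\mathbb{N}$, and let $\nu_i$ be the measure $g_i(t)\,dt$ on $[0,2x]$. Put $d_i(n)=(\mu_i-\nu_i)([n,n+1))$.
	An interval of length $\ell$ has $\nu_i$-measure at most $\ell^{\gamma_i}$. Hence, Lemma~\ref{lemD} with $X=(2x)^{\gamma_i}$ and Lemma~\ref{sample} with $A=2\alpha_i$ give
	\begin{equation}
		\|d_i\|_U\ll x^{\gamma_i/2+\epsilon}.\label{eqU}
	\end{equation}

	For $1\le N\le x$, we have $\cR(N)=((\phi_1+d_1)*(\phi_2+d_2))(N)$.
	For integers $0\le y\le N+1$, the partial sum $\sum_{n<y}d_i(n)=\#\{m\in\mathbb{N}:m<y^{\gamma_i}\}-y^{\gamma_i}$ lies in $[-1,0]$. Since $\phi_1$ and $\phi_2$ are decreasing with values in $[0,1]$, partial summation shows that $(d_1*\phi_2)(N)$ and $(\phi_1*d_2)(N)$ are $O(1)$.

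	Next, the beta integral gives $\cM(N)=\int_0^Ng_1(t)g_2(N-t)\,dt$. As $g_2$ is decreasing,
	\[
	\cM(N+2)-1\le\int_0^{N+1}g_1(t)g_2(N+2-t)\,dt\le(\phi_1*\phi_2)(N)\le\cM(N)+1.
	\]
	Since $\cM$ is increasing, $|(\phi_1*\phi_2)(N)-\cM(N)|\le1$. Therefore,
	\[
	\cR(N)=\cM(N)+(d_1*d_2)(N)+O(1).
	\]
	The upper bound follows from \eqref{eqconv}, \eqref{eqU}, and $\gamma_1+\gamma_2>1$.

	For the last assertion, we argue in the manner of Erd\H{o}s and Fuchs \cite{EF}. Let $\gamma_1=\gamma_2=\gamma\in(1/2,1)$, and put $P(z)=\sum_{n\ge1}z^{\fl{n^{\alpha_1}}}$ and $Q(z)=\sum_{n\ge0}\phi_1(n)z^n$.
	Taking means over the circle $|z|=\exp(-1/x)$, we have $\int|P|^2\asymp x^\gamma$ and $\int|Q|^2\ll x^{2\gamma-1}$. Thus, for large $x$,
	\[
	\sum_{N\ge0}|\cR(N)-(\phi_1*\phi_1)(N)|^2e^{-2N/x}=\int|P^2-Q^2|^2\ge\Bigl(\int|P|^2-\int|Q|^2\Bigr)^2\gg x^{2\gamma}.
	\]
	As $2\gamma>1$, this rules out any smaller exponent.
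\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main2}$]
	It suffices to treat $x/2<N\le x$ for large $x$. Write $\alpha=\alpha_2$, and put $Y=x^{1/\alpha_1}$ and $X=(x/4)^{1/\alpha}/4$. Below, $\delta_1,\delta_2,\ldots$ are positive numbers depending only on $\alpha_1$ and $\alpha_2$.

	\textbf{Step 1.}
	For the first assertion, choose $\eta>0$ and $\sigma$ with $\alpha<\sigma<2-2\eta$. Let $\cA$ be the set of products of a prime in $(X^\eta,2X^\eta]$ and a prime in $(X^{1-\eta},2X^{1-\eta}]$. These products are distinct because $\eta<1/2$.
	For the second assertion, choose $\alpha<\sigma<3/2$, and let $\cA$ be the set of primes in $(X,2X]$.
	In both cases, $\cA\subset(X,4X]$ and $\#\cA\gg X(\log x)^{-2}$. By Lemma~\ref{lemII} or \ref{lemP}, the sum
	\[
	S(t)=\frac1X\sum_{m\in\cA}e\bigl(t(m/X)^\alpha\bigr)
	\]
	satisfies \eqref{eqkey} with $\tau=1/20$. Also, $|S(-t)|=|S(t)|$, and \eqref{eqL4} gives
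	\begin{equation}
		\int_{-T}^T|S(t)|^4\,dt\ll X^\epsilon(1+TX^{-2})\quad(T>0).\label{eqall}
	\end{equation}

	\textbf{Step 2.}
	Let $\mu$ be the sum of the unit masses at $m^\alpha$ with $m\in\cA$. Let $\lambda$ be the uniform probability measure on $[0,H]$, where $H=x^{9/10}$, and put $\nu=\mu*\lambda$.
	Then $\hat\mu(\xi)=XS(X^\alpha\xi)$ and $1-\hat\lambda(\xi)\ll\min\{1,H|\xi|\}$. Hence, for $\Theta\ge1$,
	\[
	\int_{-\Theta}^\Theta|\hat\mu-\hat\nu|^4\ll\frac{X^4}x\int_{|t|\le\Theta X^\alpha}|S(t)|^4\min\{1,|t|x^{-1/10}\}^4\,dt.
	\]
	In the last integral, the range $|t|\le X^{1/20}$ contributes $O(x^{-1/5+\epsilon})$ by \eqref{eqall}. The range $X^{1/20}<|t|\le X^\sigma$ contributes $O(X^{-\delta_1})$ by \eqref{eqkey}.
	The remaining range is empty unless $\Theta>X^{\sigma-\alpha}$, in which case it contributes $O(\Theta X^{\alpha-\sigma+\epsilon})$ by \eqref{eqall} and $\sigma<2$.
	Thus, the whole expression is $O(\Theta X^4x^{-1-\delta_2})$, where we may assume that $\delta_2<1$.
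	The density of $\nu$ is at most $x$, so Lemma~\ref{sample} applies with $A=3$. It shows that $d(n)=(\mu-\nu)([n,n+1))$ satisfies
	\[
	\|d\|_U^4\ll X^4x^{-1-\delta_3}.
	\]

	\textbf{Step 3.}
	Let $a$ be the indicator function of the integers $\fl{p^{\alpha_1}}$ with $p$ prime and $Y/8<p\le Y$. Lemma~\ref{RS} on three dyadic intervals and $\alpha_1<2$ give $\|a\|_U^4\ll Y^{4+\epsilon}/x$. By \eqref{eqconv},
	\begin{equation}
		\sum_N|(a*d)(N)|^2\ll X^2Y^2x^{-1-\delta_4}.\label{eqvar}
	\end{equation}

	\textbf{Step 4.}
	The number of solutions of \eqref{eqprime} with $Y/8<p\le Y$ and $m\in\cA$ is $r_0(N)+(a*d)(N)$, where
	\[
	r_0(N)=\sum_{m\in\cA}\ \sum_{Y/8<p\le Y}\lambda\bigl(N-\fl{p^{\alpha_1}}-m^\alpha+[0,1)\bigr).
	\]
	Fix $m\in\cA$, so that $x/4<N-m^\alpha\le x$. Every prime with $N-m^\alpha-H/2\le p^{\alpha_1}\le N-m^\alpha$ contributes $1/H$.
	This condition defines a subinterval of $(Y/8,Y]$ of length $\asymp YH/x\ge Y^{4/5}$. The prime number theorem holds in intervals of this length \cite{Huxley}, so the interval contains $\gg YH/(x\log x)$ primes. Therefore,
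	\[
	r_0(N)\gg\frac{XY}{x(\log x)^3}.
	\]
	If $N$ has no representation, then $|(a*d)(N)|=r_0(N)$. By \eqref{eqvar}, this happens for $O(x^{1-\delta_4}(\log x)^6)$ integers $N\in(x/2,x]$.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{beyond}

We first show that a good approximate solution has many multiples which are exact solutions.

\begin{lemma}\label{scale}
	Let $\alpha\in(2,3)$, $c\in\{1,2\}$, and $\eta,C>0$. Let $(n_1,n_2,n_3)$ run through a sequence in $\mathbb{N}^3$ such that $n_1<n_3$, $n_3\to\infty$, the ratio $n_1/n_3$ tends to $0$ or to $1$, and
	\[
	|n_1^\alpha+n_2^\alpha-cn_3^\alpha|\le Cn_3^{-\eta}.
	\]
	Define $K$ by $(2K)^\alpha=n_3^\eta/(10C)$. Then, for all sufficiently late terms of the sequence, at least $K/200$ integers $k\in(K,2K]$ satisfy
	$\fl{(kn_1)^\alpha}+\fl{(kn_2)^\alpha}=c\fl{(kn_3)^\alpha}$.
\end{lemma}
\begin{proof}
	Fix $(h_1,h_3)\in\mathbb{Z}^2\setminus\{(0,0)\}$. The assumption on $n_1/n_3$ and the inequalities $n_1^\alpha\ge1$ and $n_3^\alpha-n_1^\alpha\ge1$ imply that eventually
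	\[
	1\le|h_1n_1^\alpha+h_3n_3^\alpha|\ll K^{\alpha^2/\eta}.
	\]
	By \eqref{eqsave}, we have $\sum_{K<k\le2K}e((h_1n_1^\alpha+h_3n_3^\alpha)k^\alpha)=o(K)$.
	By Weyl's criterion, $(1/100+o(1))K$ of these $k$ satisfy $\{(kn_1)^\alpha\}\in[0.1,0.2]$ and $\{(kn_3)^\alpha\}\in[0.3,0.4]$. For such $k$,
	\[
	(kn_2)^\alpha-c\fl{(kn_3)^\alpha}+\fl{(kn_1)^\alpha}=k^\alpha(n_1^\alpha+n_2^\alpha-cn_3^\alpha)+c\{(kn_3)^\alpha\}-\{(kn_1)^\alpha\}.
	\]
	The first term on the right has absolute value at most $0.1$. Hence, the right-hand side lies in $[0,1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main3}$]
	\textbf{Step 1.}
	We record two Taylor expansions. For fixed $h$ and $w\to\infty$,
	\begin{equation}
		(w+h)^\alpha-(w-h)^\alpha=2\alpha hw^{\alpha-1}+O(w^{\alpha-3}).\label{eqT1}
	\end{equation}
	Put $\omega=(\alpha-1)/2$ and $\omega'=\omega-\binom\alpha4/(\alpha\omega^2)$. Fix $d\in\mathbb{N}$, and let $h\to\infty$ with $w=\omega h^2/d+O(1)$. Then $h^4/w^2=d^2/\omega^2+O(1/w)$, and so
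	\begin{equation}
	\begin{split}
		&(w-h)^\alpha+(w+h)^\alpha-2(w+d)^\alpha\\
		&\quad=2\alpha w^{\alpha-2}\Bigl(\omega h^2+\frac1\alpha\binom\alpha4\frac{h^4}{w^2}-dw-\omega d^2\Bigr)+O(w^{\alpha-3})\\
		&\quad=2\alpha w^{\alpha-2}(\omega h^2-dw-\omega'd^2)+O(w^{\alpha-3}).
	\end{split}\label{eqT2}
	\end{equation}

	\textbf{Step 2.}
	Let $\alpha=a/b$ with $a,b\in\mathbb{N}$. For a large integer $t$, put
	\[
	w=t^a,\quad h=b(2a)^{a-1},\quad l=(2a)^bt^{a-b}.
	\]
	Then $l^\alpha=2\alpha hw^{\alpha-1}$. By \eqref{eqT1}, Lemma~\ref{scale} applies to $(l,w-h,w+h)$ with $c=1$ and $\eta=3-\alpha$.
	It produces $\gg w^{3/\alpha-1}$ solutions whose entries are $O(w^{3/\alpha})$. Choosing $t$ so that $w$ is about a small constant times $x^{\alpha/3}$, we obtain $\cN_\alpha^{(3)}(x)\gg x^{1-\alpha/3}$.

	\textbf{Step 3.}
	For rational $\alpha$, choose $d\in\mathbb{N}$ such that $d\omega$ and $d\omega'$ are integers. For a large integer $t$, put $h=dt$ and $w=d\omega t^2-d\omega'$. Then the main term of \eqref{eqT2} vanishes.
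	Thus, Lemma~\ref{scale} applies to $(w-h,w+h,w+d)$ with $c=2$ and $\eta=3-\alpha$.
	Each $t\in(T,2T]$ gives $\gg T^{6/\alpha-2}$ progressions
	\[
	(l,m,n)=k(w-h,\ w+d,\ w+h)
	\]
	with $l<m<n\ll T^{6/\alpha}$. They are all distinct, because $2m-l-n=2kd$ and $n-l=2kdt$ determine $k$ and $t$.
	Taking $T$ to be a small constant times $x^{\alpha/6}$, we obtain $\cN_\alpha^{\AP}(x)\gg T^{6/\alpha-1}\gg x^{1-\alpha/6}$. This proves (1).

	\textbf{Step 4.}
	To prove (2), we may now assume that $\alpha$, and hence $\omega$, is irrational. Let $q$ be the denominator of a convergent of $\omega$. For $1\le J\le q$, Weyl differencing and the divisor bound give
	\[
	\sum_{j\le J}\Bigl|\sum_{q<h\le2q}e(j\omega h^2)\Bigr|^2\ll Jq+q^\epsilon\sum_{1\le s\le2Jq}\min\{q,\|s\omega\|^{-1}\}\ll Jq^{1+2\epsilon}.
	\]
	By the Erd\H{o}s--Tur\'an inequality, the points $\omega h^2$ with $q<h\le2q$ have discrepancy $O(q^{-1/2+2\epsilon})$ modulo $1$. Hence, one of these $h$ satisfies $\|\omega h^2-\omega'\|\ll q^{-1/2+2\epsilon}$.
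	Let $w$ be an integer nearest to $\omega h^2-\omega'$, and take $d=1$. Then \eqref{eqT2} is $O(w^{\alpha-9/4+\epsilon})$. Letting $q\to\infty$ and applying Lemma~\ref{scale}, we obtain (2).

	\textbf{Step 5.}
	Put $\beta=\alpha/(\alpha-1)\in(1,2)$ and $g(l)=(2\alpha)^{-1/(\alpha-1)}l^\beta$, so that $l^\alpha=2\alpha g(l)^{\alpha-1}$.
	By the Erd\H{o}s--Tur\'an inequality and Lemma~\ref{vdC} with $r=3$, the points $g(l)$ with $L<l\le2L$ have discrepancy
	\[
	\ll J^{-1}+(JL^{\beta-3})^{1/6}+L^{-\beta}\ll L^{-(3-\beta)/7},
	\]
	where $J=L^{(3-\beta)/7}$.
	Hence, there are integers $l\in(L,2L]$ and $w\asymp L^\beta$ with $|g(l)-w|\ll w^{-(2\alpha-3)/(7\alpha)}$. By \eqref{eqT1},
	\[
	l^\alpha+(w-1)^\alpha-(w+1)^\alpha\ll w^{\alpha-2-(2\alpha-3)/(7\alpha)}+w^{\alpha-3}.
	\]
	Both exponents are negative if $7\alpha^2-16\alpha+3<0$, which holds for $2<\alpha<(8+\sqrt{43})/7$. Letting $L\to\infty$ and applying Lemma~\ref{scale}, we obtain (3).
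\end{proof}

\end{document}
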